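\documentclass[12pt,reqno]{amsart}

\usepackage{amssymb}

\newcommand{\ee}{\varepsilon}
\newcommand{\N}{{\mathbb N}}
\newcommand{\R}{{\mathbb R}}
\newcommand{\cE}{{\mathcal E}}
\newcommand{\cH}{{\mathcal H}}
\newcommand{\cI}{{\mathcal I}}
\newcommand{\cJ}{{\mathcal J}}
\newcommand{\cK}{{\mathcal K}}
\newcommand{\cL}{{\mathcal L}}
\newcommand{\cR}{{\mathcal R}}
\newcommand{\cS}{{\mathcal S}}
\newcommand{\cV}{{\mathcal V}}
\newcommand{\cW}{{\mathcal W}}
\newcommand{\inte}{{\mathrm{int}}\,}
\newcommand{\cl}{{\mathrm{cl}}\,}
\newcommand{\conv}{{\mathrm{conv}}\,}
\newcommand{\di}{\diamondsuit}
\newcommand{\oPhi}{\overline{\Phi}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{ex}[thm]{Example}
\newtheorem{prob}[thm]{Problem}

\numberwithin{equation}{section}

\begin{document}

\title{Characterization of set maps approximable by polarizations}
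\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Polarizations can approximate the Steiner, Schwarz, and Solynin rearrangements but, as Bianchi, Gardner, Gronchi, and Kiderlen proved, not those of Brock. Here approximability is decided for every monotonic and measure-preserving map on convex bodies that takes balls to balls and respects the cylinders orthogonal to a hyperplane. Such a map is weakly approximable by finite compositions of arbitrary polarizations if and only if its associated contraction of $\R$ satisfies two explicit conditions, and parallel hyperplanes then suffice. In particular, there is a convex body none of whose Brock symmetrals with parameter $0<b<1$ is a limit of its iterated polarizations. It is also shown that a smoothing rearrangement respecting cylinders is approximable as soon as its value at one fixed set is. Hence Solynin rearrangements are not weakly sequentially approximable by polarizations. These results answer several questions of the authors named above.
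\end{abstract}
\maketitle

\section{Introduction}

Polarization goes back to the work of Wolontis \cite{Wol} on conformal invariants in 1952. It compares a set with its mirror image in a hyperplane, and moves to a preferred side whatever can be moved there without overlap. Baernstein and Taylor \cite{BT} found that repeating this step leads to the symmetric decreasing rearrangement, so that inequalities checked for polarizations can be passed to the limit. Brock and Solynin \cite{BS} treated all $(k,n)$-Steiner rearrangements in this way, Van Schaftingen \cite{VS} and Hajaiej \cite{Haj} gave explicit approximating sequences, and Solynin \cite{Sol} approximated his continuous symmetrization. Many applications can be found in the book \cite{Baer}.

Our subject is the reach of this method. A set map $\di$ is {\em approximable} on a class $\cE$ by finite compositions of polarizations if there are such compositions $\di_k$ with $\di_kA\to\di A$ in measure for every $A\in\cE$. It is {\em weakly approximable} if the $\di_k$ may depend on $A$. The approximation is {\em sequential} if each $\di_k$ arises from its predecessor by one further polarization. (Full definitions are in Sections~\ref{Prelim} and~\ref{Properties}.)

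Let $H$ be a horizontal hyperplane. Following Bianchi, Gardner, Gronchi, and Kiderlen \cite{BGGK1, BGGK3}, we write $\cJ_H(\cK^n_n)$ for the monotonic and measure-preserving maps on convex bodies that take balls to balls and respect $H$-cylinders. Each such map $\di$ slides the vertical chords of a body, a chord with midpoint at height $t$ going to one with midpoint at height $\varphi_\di(t)$, where $\varphi_\di:\R\to\R$ is a contraction. The choice $\varphi_\di(t)=bt$ gives the continuous symmetrization of P\'olya and Szeg\H{o} \cite[Note~B]{PS}, which Brock \cite{Bro1, Bro2} extended to measurable sets and functions.

The main result of \cite{BGGK3} is that for $0<b<1$, the Brock rearrangement is not weakly approximable by finite compositions of polarizations; see \cite[Corollaries~7.6 and~7.7]{BGGK3}. The obstruction found there is a union of widely separated balls. For convex bodies, weak approximation was excluded only when all the hyperplanes are parallel to $H$, by means of a necessary condition $\varphi_\di\in\cI$ \cite[Theorem~6.6]{BGGK3}. The case of arbitrary hyperplanes was left as \cite[Problem~9.4]{BGGK3}.

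We solve this problem, and do so by determining all the weakly approximable maps in $\cJ_H(\cK^n_n)$. Given a contraction $\varphi:\R\to\R$, let $U_\varphi$ be the open set of points near which $\varphi$ is affine with slope $\pm1$. Call $\varphi$ {\em foldable} if it has the following two properties.
\begin{enumerate}
\item[(F1)] $\varphi'=0$ almost everywhere outside $U_\varphi$.
\item[(F2)] Whenever $a<b$ lie in different components of $U_\varphi$, there is a $c\in(a,b)$ such that $\varphi(c-s)=\varphi(c+s)$ for $0\le s\le\min\{c-a,b-c\}$.
\end{enumerate}
Our main result, Theorem~\ref{main}, states that {\em a map $\di\in\cJ_H(\cK^n_n)$ is weakly approximable on convex bodies by finite compositions of arbitrary polarizations if and only if $\varphi_\di$ is foldable}. In that case it is even approximable, using only hyperplanes parallel to $H$. Moreover, it is enough to test the dilates of one convex body $K_*$. It follows (Corollary~\ref{corBrock}) that no Brock symmetral of $K_*$ with $0<b<1$ is a limit of iterated polarizations of $K_*$. Example~\ref{exI} shows that foldability is strictly stronger than the condition $\varphi_\di\in\cI$, and Corollary~\ref{corFunctions} gives the characterization for rearrangements of quasiconcave functions.

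Section~\ref{Folds} concerns limits of compositions of folds, the contractions of $\R^n$ associated with polarizations. Its starting point, Lemma~\ref{collision}, is a quantitative form of the argument for \cite[Theorem~7.1]{BGGK3}. From this we obtain a description of the local structure of such limits, and their characterization when $n=1$. Condition (F2) has a discrete ancestor in computational origami. Arkin et al.~\cite{Ark} showed that a one-dimensional pattern with finitely many creases can be folded greedily by all-layers simple folds, if it can be folded at all (see also \cite{Aki}), and we use this idea in proving sufficiency.

The body $K_*$ is built in Section~\ref{Convex}. As in \cite[Theorem~7.5]{BGGK3}, we locate the images of the centers of some balls and then interpolate along parallel segments. Inside a convex body the balls cannot be kept apart, and the new point is to trap each center between the constraints imposed by an inscribed and a circumscribed ball. This works for maps that respect the cylinders over any nontrivial subspace (Theorem~\ref{thmTest}).

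Section~\ref{Measurable} deals with general sets. Theorem~\ref{thmUniversal} provides a set $A_*$ such that if smoothing maps $\di_k$ converge at $A_*$ to a smoothing map $\di$ that respects cylinders, then they converge to $\di$ at every set of finite measure. For such $\di$, the weak notions of approximability therefore coincide with the strong ones. This shows that Solynin maps and translations are not weakly sequentially approximable by polarizations, and gives negative answers to \cite[Problems~9.3, 9.5, and~9.6]{BGGK3}. On nonconvex sets we prove that foldability is necessary for approximation, but not that it is sufficient. This and other open points are listed in Section~\ref{Questions}.

\section{Preliminaries}\label{Prelim}

Our notation follows \cite{BGGK3}, whose results are cited by their numbers in the arXiv version. We take $n\ge2$, except that folds are also considered in $\R$. The origin is $o$, the standard basis is $e_1,\dots,e_n$, and $x_1=\langle x,e_1\rangle$. We often write points as $(s,y)\in\R\times\R^{n-1}$. Balls $B(x,r)$ are closed, $B^n=B(o,1)$, and $\kappa_n$ is the volume of $B^n$. The orthogonal projection of $x$ on a subspace $H$ is $x|H$. A {\em slab} is a set $I\times\R^{n-1}$, where $I$ is a compact interval. A {\em contraction} is a $1$-Lipschitz map.

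Let $\cH^k$ be $k$-dimensional Hausdorff measure, $\cL^n$ the class of measurable sets in $\R^n$ of finite measure, and $\cK^n_n$ the class of convex bodies (compact convex sets with interior points). Put
$$\Delta(A,E)=\cH^n(A\triangle E).$$
Convergence of sets always refers to $\Delta$. Inclusions and equalities that involve images under set maps, or their limits, are meant up to null sets. The set of Lebesgue density points of $A$ is $A^*$.

By $\cV(\R^n)$ we mean the nonnegative measurable functions $f$ with $\{f>t\}\in\cL^n$ for all $t>0$. If these sets are all convex, $f$ is {\em quasiconcave}. Throughout, $1\le p<\infty$, and $L^p_+(\R^n)$ consists of the nonnegative functions in $L^p(\R^n)$.

Let $G$ be a closed halfspace and $R_G$ the reflection in its boundary. The {\em polarization} of a set $A$ toward $G$ is
$$P_GA=\big((A\cup R_GA)\cap G\big)\cup(A\cap R_GA).$$
The {\em fold} $F_G$ is the contraction equal to the identity on $G$ and to $R_G$ elsewhere. The two are linked by $P_GB(x,r)=B(F_G(x),r)$. For $A\in\cL^n$, we denote by $\cR(A)$ the closure in $\cL^n$ of the family of all sets $P_{G_m}\cdots P_{G_1}A$. Note that $\cR(\lambda A)=\lambda\cR(A)$ for $\lambda>0$.

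\section{Properties of maps}\label{Properties}

Let $\cE$ be $\cK^n_n$ or $\cL^n$. A map $\di:\cE\to\cL^n$ is {\em monotonic} if $A\subset E$ implies $\di A\subset\di E$, and {\em measure preserving} if $\cH^n(\di A)=\cH^n(A)$. We set $\di A=\emptyset$ for null sets $A$. For a map with both properties, the inclusion $\di(A\cap E)\subset\di A\cap\di E$ gives
\begin{equation}\label{nonexp}
\cH^n(\di A\setminus\di E)\le\cH^n(A\setminus E)\quad\text{and}\quad\Delta(\di A,\di E)\le\Delta(A,E).
\end{equation}
Let $\cJ(\cE)$ be the class of monotonic and measure-preserving maps that take balls to balls.

Let $H$ be a subspace with $1\le\dim H\le n-1$. We say that $\di$ {\em respects $H$-cylinders} if $A\subset D+H^\perp$ implies $\di A\subset D+H^\perp$ for every ball $D$ in $H$. The maps in $\cJ(\cE)$ that do so form the class $\cJ_H(\cE)$. {\em Coordinates are always chosen so that $e_1\in H$, and so that $H=e_n^\perp$ if $H$ is a hyperplane.} Affine hyperplanes are covered by moving the origin.

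A map $\di:\cL^n\to\cL^n$ is {\em smoothing} if
\begin{equation}\label{smoothing}
(\di A)^*+dB^n\subset\di(A+dB^n)
\end{equation}
for bounded $A\in\cL^n$ and $d>0$. Let $\cS$ be the class of monotonic, measure-preserving, smoothing maps. It contains the polarizations, and applying \eqref{smoothing} twice shows that it is closed under composition.

We say that $\di$ {\em has the contraction} $\psi_\di:\R^n\to\R^n$ if $\di B(x,r)=B(\psi_\di(x),r)$ for all $x\in\R^n$ and $r>0$. Every map in $\cS$ has a contraction, by \cite[Lemma~4.1]{BGGK2} and \cite[Lemma~4.4(i)]{BGGK3}. The next lemma is known for hyperplanes \cite[Lemma~4.2(ii)]{BGGK3}.

\begin{lem}\label{lemContraction}
Each $\di\in\cJ_H(\cE)$ has a contraction $\psi_\di$, and
$$\psi_\di(x)|H=x|H\quad\text{and}\quad\psi_\di(x+h)=\psi_\di(x)+h$$
for $x\in\R^n$ and $h\in H$.
\end{lem}

\begin{proof}
Let $z(x,r)$ be the center of $\di B(x,r)$. Applying $\di$ to the smallest ball containing two given balls, one gets \cite[Lemma~4.2(i)]{BGGK3}
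$$\|z(x,r)-z(x',r')\|\le\max\{\|x-x'\|,|r-r'|\}.$$
Since $\di$ respects $H$-cylinders, $z(x,r)|H=x|H$. If $h\in H$ and $\|h\|\ge|r-r'|$, the vector $z(x+h,r')-z(x,r)$ thus has projection $h$ and norm at most $\|h\|$, so it equals $h$. The case $r'=r$ gives $z(x+h,r)=z(x,r)+h$ for all $h\in H$. The general case then gives $z(x,r')=z(x,r)$.
\end{proof}

When $H$ is a hyperplane, it follows that $\psi_\di(x',t)=(x',\varphi_\di(t))$ for $(x',t)\in\R^{n-1}\times\R$, where $\varphi_\di$ is a contraction of $\R$. This function determines $\di$ on convex bodies, by the following result \cite[Theorem~6.6]{BGGK1} (see also \cite[Theorem~4.6]{BGGK3}).

\begin{prop}\label{chords}
Let $H$ be a hyperplane, $\di\in\cJ_H(\cK^n_n)$, and $K\in\cK^n_n$. Then $\di K$ is obtained by translating each chord of $K$ parallel to $e_n$ by $(\varphi_\di(t)-t)e_n$, where $t$ is the last coordinate of its midpoint.
\end{prop}

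Steiner symmetrization, the Solynin map, and the Brock map with parameter $b$ belong to $\cS\cap\cJ_H(\cL^n)$. For these, $\varphi_\di(t)$ is $0$, $\max\{t,0\}$, and $bt$, respectively; see \cite[Examples~3.4 and~4.5]{BGGK3}.

\begin{lem}\label{lemSlab}
Let $\di_k\in\cJ(\cE)$ have contractions $\psi_k$ such that $\langle\psi_k(x),e_1\rangle\to x_1$ for each $x\in\R^n$. Then
$$\Delta\big(\di_k(A\cap S),(\di_kA)\cap S\big)\to0$$
for each $A\in\cE$ and each slab $S$. In particular, if $\di\in\cJ_H(\cE)$, then $\di(A\cap S)=(\di A)\cap S$.
\end{lem}

\begin{proof}
By \eqref{nonexp}, we may assume that $A$ is bounded. Divide $\R^n$ into $S^1=S$ and two closed halfspaces $S^2,S^3$, and let $A^j=A\cap S^j$. If $A^j\subset\{x_1\ge\alpha\}$ and $\ee>0$, there is a ball $B$ with $A^j\subset B\subset\{x_1>\alpha-\ee\}$. For large $k$, we then have $\di_kA^j\subset\di_kB\subset\{x_1>\alpha-\ee\}$. Upper bounds for $x_1$ are handled in the same way. Each $\di_kA^j$ lies in a ball whose radius does not depend on $k$, so $\cH^n(\di_kA^j\setminus S^j)\to0$.

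The three sets $(\di_kA^j)\cap S^j$ are therefore nonoverlapping subsets of $\di_kA$ whose total measure tends to $\cH^n(A)=\cH^n(\di_kA)$. This proves the first assertion. For the second, take $\di_k=\di$.
\end{proof}

Let $\cW$ be a family of set maps. A map $\di$ is {\em approximable} on $\cE$ by maps in $\cW$ if there are $\di_k\in\cW$ with $\di_kA\to\di A$ for all $A\in\cE$. It is {\em sequentially approximable} if there are $\di_k\in\cW$ with $\di_k\cdots\di_1A\to\di A$ for all $A\in\cE$. We add the word {\em weakly} when the sequence may depend on $A$. Thus weak approximability on $\cE$ by finite compositions of polarizations means that $\di A\in\cR(A)$ for all $A\in\cE$.

A {\em rearrangement} is an order-preserving map $T:\cV(\R^n)\to\cV(\R^n)$ that preserves the measures of superlevel sets. By \cite[Lemmas~4.5 and~4.8]{BGGK1}, the formula $T1_A=1_{\di_TA}$ defines a monotonic and measure-preserving map $\di_T$ on $\cL^n$, and $\{Tf>t\}=\di_T\{f>t\}$ for $t>0$. We call $T$ smoothing if $\di_T$ is. The four kinds of approximability {\em in $L^p$} are defined for rearrangements as above, with convergence in the $L^p$ norm. Rearrangements do not increase $L^p$ distances, so weak approximability passes from a subset of $L^p_+(\R^n)$ to its closure \cite[Lemma~5.1]{BGGK3}.

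\begin{lem}\label{lemLayer}
Let $T$ and $T_k$ be rearrangements and let $f\in L^p_+(\R^n)$. If $\di_{T_k}\{f>t\}\to\di_T\{f>t\}$ for each $t>0$, then $\|T_kf-Tf\|_p\to0$.
\end{lem}

\begin{proof}
Since $|\alpha-\beta|^p\le|\alpha^p-\beta^p|$ for $\alpha,\beta\ge0$, Fubini's theorem gives
$$\|T_kf-Tf\|_p^p\le\int_0^\infty pt^{p-1}\Delta\big(\di_{T_k}\{f>t\},\di_T\{f>t\}\big)\,dt.$$
The integrand is dominated by the integrable function $2pt^{p-1}\cH^n(\{f>t\})$.
\end{proof}

\section{Limits of compositions of folds}\label{Folds}

Let $\Phi_n$ be the set of finite compositions of folds of $\R^n$, and let $\oPhi_n$ be its closure under locally uniform convergence. Both are closed under composition and under conjugation by similarities.

\begin{lem}\label{normal}
If $\chi\in\Phi_n$ and $a\in\R^n$, then $\chi=g\circ F_{G_m}\circ\dots\circ F_{G_1}$, where $g$ is an isometry and each $G_i$ contains $a$.
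\end{lem}

\begin{proof}
For an isometry $g$, we have $F_G\circ g=g\circ F_{G'}$ with $G'=g^{-1}G$. If $a\notin G'$, then the opposite closed halfspace $G''$ contains $a$, and $F_{G'}=R_{G'}\circ F_{G''}$. Now use induction on the number of folds.
\end{proof}

The idea of the next proof is taken from that of \cite[Theorem~7.1]{BGGK3}.

\begin{lem}\label{collision}
Let $\chi\in\Phi_n$. If $\chi(y)\ne\chi(z)$ whenever $y,z\in B(a,r)$ and $\|y-z\|\ge r/12$, then $\chi$ is an isometry on $B(a,11r/12)$.
\end{lem}

\begin{proof}
We may assume that $a=o$ and $r=1$. Write $\chi$ as in Lemma~\ref{normal}, with $G_i=\{x:\langle x,w_i\rangle\le d_i\}$, $\|w_i\|=1$, and $d_i\ge0$. Each $F_{G_i}$ maps $B^n$ into itself. It suffices to show that $d_i\ge11/12$ for all $i$. Suppose that $j$ is the first index for which this fails.

If $d_j\le5/6$, let $y=(11/12)w_j$ and $z=R_{G_j}y$. Both points lie in $(11/12)B^n$, so they are fixed by the first $j-1$ folds, and they are identified by the $j$th. As $\|y-z\|\ge1/6$, this is impossible.

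Hence $d_i>5/6$ for all $i\le j$. Let $y_0=w_j$ and $y_i=F_{G_i}(y_{i-1})$. We claim that $y_i\in G_1\cap\dots\cap G_i$ for $i\le j$. Certainly $y_i\in G_i$. Suppose that $l<i$ and $y_{i-1}\in G_l$, but $y_i\notin G_l$. Then $y_i=y_{i-1}-cw_i$ with $c>0$, and $\langle w_i,w_l\rangle<0$. On the other hand,
$$\langle y_i,w_i\rangle=2d_i-\langle y_{i-1},w_i\rangle>2/3\quad\text{and}\quad\langle y_i,w_l\rangle>5/6.$$
So $\|w_i+w_l\|>3/2>\sqrt2$, which means that $\langle w_i,w_l\rangle>0$. This contradiction proves the claim by induction.

Thus the first $j$ folds fix $y_j$, and $\chi(y_j)=\chi(y_0)$. But $\|y_0-y_j\|\ge1-d_j>1/12$, contrary to the hypothesis.
\end{proof}

For a contraction $\psi$ of $\R^n$, let $U_\psi$ be the set of points having a neighborhood on which $\psi$ is an isometry.

\begin{thm}\label{structure}
Let $\psi\in\oPhi_n$.

\noindent{\rm(i)} If $\psi$ has an invertible derivative at $a$, then $a\in U_\psi$.

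\noindent{\rm(ii)} Let $a,b\in U_\psi$ and $\|\psi(a)-\psi(b)\|<\|a-b\|$. Then there are an open set $Q\supset[a,b]$ and a reflection $R$, in a hyperplane strictly separating $a$ from $b$, such that $\psi(Rx)=\psi(x)$ whenever $x,Rx\in Q$.
\end{thm}

\begin{proof}
Let $\chi_k\in\Phi_n$ converge locally uniformly to $\psi$.

(i) There are $c,r>0$ such that $\|\psi(y)-\psi(z)\|\ge cr$ whenever $y,z\in B(a,r)$ and $\|y-z\|\ge r/12$. For all large $k$, Lemma~\ref{collision} therefore shows that $\chi_k$ is an isometry on $B(a,11r/12)$. The same is then true of $\psi$.

(ii) The proof of (i) applies at both $a$ and $b$. So there is an $\eta>0$ such that for all large $k$, the map $\chi_k$ is an isometry on each of $B(a,\eta)$ and $B(b,\eta)$, and $\|\chi_k(a)-\chi_k(b)\|<\|a-b\|$. Let $C$ be the convex hull of these two balls.

Fix such a $k$ and write $\chi_k$ as in Lemma~\ref{normal}. Since $\chi_k$ is not an isometry on $C$, there is a first halfspace $G$ in this representation that does not contain $C$. The earlier folds fix $C$ pointwise, so
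\begin{equation}\label{symk}
\chi_k(R_Gx)=\chi_k(x)\quad\text{whenever }x,R_Gx\in C.
\end{equation}
As $\chi_k$ is injective on each of the two balls, $\partial G$ misses their interiors. Since $a\in G$ and $C\not\subset G$, it separates them. Along a subsequence, these hyperplanes converge to one that also separates the two balls. Passing to the limit in \eqref{symk} gives the result with $Q=\inte C$.
\end{proof}

\begin{thm}\label{thmFoldable}
Let $\varphi:\R\to\R$ be a contraction and define $\psi(x',t)=(x',\varphi(t))$ for $(x',t)\in\R^{n-1}\times\R$. The following are equivalent.

\noindent{\rm(i)} $\varphi$ is foldable.

\noindent{\rm(ii)} $\varphi\in\oPhi_1$.

\noindent{\rm(iii)} $\psi\in\oPhi_n$.
\end{thm}

\begin{proof}
Write $U=U_\varphi$, and note that $U_\psi=\R^{n-1}\times U$. Clearly (ii) implies (iii).

Assume (iii). If $\varphi'(t)$ exists and is nonzero, then $t\in U$ by Theorem~\ref{structure}(i). This gives (F1). Let $a<b$ lie in different components of $U$. Then $|\varphi(b)-\varphi(a)|<b-a$, since equality would make $\varphi$ an isometry on $[a,b]$. Apply Theorem~\ref{structure}(ii) to $ae_n$ and $be_n$. The hyperplane obtained contains a point $ce_n$ with $a<c<b$. For $x$ near $ce_n$, we have $\psi(Rx)=\psi(x)$, so $x-Rx$ is parallel to $e_n$. The hyperplane is therefore $\{x:\langle x,e_n\rangle=c\}$, and (F2) follows. This proves (i).

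Before proving that (i) implies (ii), we collect some members of $\oPhi_1$. On a given bounded set, a distant fold acts as a reflection, and two suitable distant folds act as any prescribed translation. Hence $\oPhi_1$ contains all isometries. Next, for $c\in\R$ and $h>0$, fold successively toward $[c-jh,\infty)$, for $j=N,N-1,\dots,0$. The composition fixes $[c,\infty)$ and takes $[c-Nh,c]$ into $[c,c+h]$. Letting $h\to0$ and $Nh\to\infty$, we see that $\oPhi_1$ contains $t\mapsto\max\{t,c\}$, and likewise $t\mapsto\min\{t,c\}$. It therefore contains the nearest-point map $\pi_J$ of each compact interval $J$, and in particular the constants.

Now assume (i). By (F1),
\begin{equation}\label{osc}
|\varphi(t')-\varphi(t)|\le\cH^1(U\cap[t,t'])\quad\text{for }t\le t'.
\end{equation}
Let $V\subset U$ be compact. We claim that for each compact interval $J$, there is a $\chi\in\oPhi_1$ with
\begin{equation}\label{claim}
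\sup_J|\chi-\varphi|\le\cH^1((U\setminus V)\cap J).
\end{equation}
For a given $J$, the right-hand side can be made arbitrarily small by the choice of $V$, so the claim yields (ii).

We use induction on the number $N(J)$ of components of $U$ that meet $J\cap V$, which is finite. If $N(J)=0$, a constant $\chi$ will do, by \eqref{osc}. Otherwise, let $J'=[a,b]=\conv(J\cap V)$. Then $a,b\in U$, and \eqref{osc} gives
\begin{equation}\label{clamp}
\sup_J|\varphi\circ\pi_{J'}-\varphi|\le\cH^1\big((U\setminus V)\cap(J\setminus J')\big).
\end{equation}
If $N(J)=1$, then $\varphi$ agrees on $J'$ with an isometry $g$, and we take $\chi=g\circ\pi_{J'}$.

If $N(J)\ge2$, then $a$ and $b$ lie in different components of $U$. Take $c$ from (F2), and suppose that $c-a\le b-c$, the other case being symmetric. The fold $F=F_{[c,\infty)}$ maps $J'$ onto $J''=[c,b]$, and $\varphi\circ F=\varphi$ on $J'$. As $\varphi$ is locally symmetric about $c$, we have $c\notin U$. So $J''$ misses the component containing $a$, and $N(J'')<N(J)$. Let $\chi''$ satisfy \eqref{claim} for $J''$. By \eqref{clamp}, the map $\chi=\chi''\circ F\circ\pi_{J'}$ satisfies \eqref{claim} for $J$.
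\end{proof}

\section{Approximation on convex bodies}\label{Convex}

We first extract a limit of folds from the approximation of a single body.

\begin{lem}\label{lemBalls}
If $K\in\cK^n_n$ and $L\in\cR(K)$, there is a $\chi\in\oPhi_n$ such that for all $x\in\R^n$ and $r>0$,
\begin{equation}\label{ballcond}
\begin{aligned}
B(x,r)\subset K&\ \Longrightarrow\ B(\chi(x),r)\subset L,\\
K\subset B(x,r)&\ \Longrightarrow\ L\subset B(\chi(x),r).
\end{aligned}
\end{equation}
\end{lem}

\begin{proof}
Let $\di_k$ be finite compositions of polarizations with $\di_kK\to L$, and let $\chi_k\in\Phi_n$ be their contractions. By monotonicity, \eqref{ballcond} holds for $\chi_k$ and $\di_kK$ in place of $\chi$ and $L$. If $K\subset B(o,\rho)$, it follows that $\cH^n(L\cap B(\chi_k(o),\rho))\to\cH^n(L)>0$. Since $L$ has finite measure, the points $\chi_k(o)$ are bounded. By the Arzel\`a--Ascoli theorem, a subsequence of $(\chi_k)$ converges locally uniformly, and its limit satisfies \eqref{ballcond}.
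\end{proof}

We now construct $K_*$. Choose disjoint compact intervals $I_k\subset(1/4,1/3)$, $k\in\N$, of positive length at most $k^{-4}$, and let $\sigma_k$ be the midpoint of $I_k$. Let $Y_k\subset kB^{n-1}$ be a finite set such that each point of $kB^{n-1}$ is within $1/k$ of $Y_k$. For each $y\in Y_k$, choose $s^-_{k,y}<\sigma_k<s^+_{k,y}$ in the interior of $I_k$, in such a way that all these numbers are distinct. Enumerate them as $s_1,s_2,\dots$, put $s_0=1$, and note that
$$0<\eta_i=\inf_{j\ne i}|s_i-s_j|<1/12\quad\text{for }i\ge1.$$
Next, choose integers $m_k\ge k^3$ so large that
\begin{equation}\label{mk}
k/m_k\le\min\{\eta_i^2/16,\ |s_i-\sigma_k|\}\quad\text{whenever }s_i\in I_k.
\end{equation}
If $s_i=s^\pm_{k,y}$, let $y_i=y/m_k$, and let $y_0=o$. For $i\ge0$, define
$$z_i=(s_i,y_i),\qquad r_i=(2-s_i^2)/4,\qquad B_i=B(z_i,r_i),$$
so that $B_0=B(e_1,1/4)$. Finally, let
$$K_*=\cl\conv\bigcup_{i\ge0}B_i.$$
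This convex body depends only on $n$. From \eqref{mk}, we have
\begin{equation}\label{margin}
\|y_i\|<10^{-3}\quad\text{and}\quad\|y_i\|+\|y_j\|\le(s_i-s_j)^2/8\quad\text{for }j\ne i.
\end{equation}

The point of the next lemma is that the error is quadratic in the distance from $z_i$ to the $x_1$-axis.

\begin{lem}\label{lemPin}
Let $\di\in\cJ_H(\cK^n_n)$ have the contraction $\psi$, and suppose that $\chi$ satisfies \eqref{ballcond} with $K=K_*$ and $L=\di K_*$. Then
$$\|\chi(z_i)-\psi(z_i)\|\le2\|y_i\|^2\quad\text{for }i\ge1.$$
\end{lem}

\begin{proof}
Fix $i\ge1$, and put $\tau=r_is_i/2$ and $q=(r_i^2-\tau^2)^{1/2}$. Since $17/36<r_i<1/2$, we have $0<\tau<1/12$ and $q>2/5$.

We first describe some sections of $K_*$. Let $\nu=(\gamma,\nu')$ be a unit vector with $|\gamma-s_i/2|\le\eta_i/8$. For $j\ne i$, \eqref{margin} gives
\begin{align*}
(\langle z_i,\nu\rangle+r_i)-(\langle z_j,\nu\rangle+r_j)
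&=\frac{(s_i-s_j)^2}{4}+\Big(\gamma-\frac{s_i}2\Big)(s_i-s_j)+\langle y_i-y_j,\nu'\rangle\\
&\ge\frac{(s_i-s_j)^2}{8}-\frac{\eta_i}8|s_i-s_j|\ge0.
\end{align*}
Thus $\langle x-z_i,\nu\rangle\le r_i$ for all $x\in K_*$. Varying the direction of $\nu'$, we obtain
\begin{equation}\label{cone}
\gamma(s-s_i)+\sqrt{1-\gamma^2}\,\|y-y_i\|\le r_i\quad\text{for }(s,y)\in K_*.
\end{equation}
When $s=s_i+\gamma r_i$, this says that $(s,y)\in B_i$. Hence $K_*\cap S=B_i\cap S$ for a slab $S$ that contains the hyperplane $\{x_1=s_i+\tau\}$ in its interior. By Lemma~\ref{lemSlab},
\begin{equation}\label{band}
L\cap S=B(\psi(z_i),r_i)\cap S.
\end{equation}
Taking $\gamma=s_i/2$ in \eqref{cone}, we also see that
\begin{equation}\label{narrow}
\|y-y_i\|\le q\quad\text{if $(s,y)\in K_*$ and $s\ge s_i+\tau$.}
\end{equation}

Write $\zeta=\chi(z_i)=\psi(z_i)+(\alpha,v)$, so that $\zeta_1=s_i+\alpha$. For $j\ge1$, we have
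$$\|z_i-z_j\|+r_j<11/12<\|z_i-e_1\|+1/4.$$
Therefore $K_*\subset B(z_i,\|z_i-e_1\|+1/4)$, and \eqref{ballcond} yields
$$B(\psi(e_1),1/4)=\di B_0\subset L\subset B(\zeta,\|z_i-e_1\|+1/4).$$
The first coordinate of $\psi(e_1)$ is $1$, so
$$1-s_i-\alpha\le\|\zeta-\psi(e_1)\|\le\|z_i-e_1\|\le1-s_i+\|y_i\|^2.$$
In other words, $\alpha\ge-\|y_i\|^2$.

By \eqref{ballcond} again, $B(\zeta,r_i)\subset L$. Suppose that $\alpha>\tau$, and let $S'=\{|x_1-\zeta_1|\le\ee\}$, where $0<\ee<\alpha-\tau$. Lemma~\ref{lemSlab} and \eqref{narrow} give
$$\cH^n(B(\zeta,r_i)\cap S')\le\cH^n(L\cap S')=\cH^n(K_*\cap S')\le2\ee\kappa_{n-1}q^{n-1}.$$
Dividing by $\ee$ and letting $\ee\to0$, we get $r_i\le q$, which is false.

Hence $-\|y_i\|^2\le\alpha\le\tau$. The section of $B(\zeta,r_i)$ by $\{x_1=s_i+\tau\}$ is then an $(n-1)$-dimensional ball of radius $q'=(r_i^2-(\tau-\alpha)^2)^{1/2}>0$. By \eqref{band}, the open set $\inte B(\zeta,r_i)\cap\inte S$ lies in $B(\psi(z_i),r_i)$. So this section is contained in the corresponding section of $B(\psi(z_i),r_i)$, whose radius is $q$. It follows that $\|v\|\le q-q'$. In particular $q'\le q$, which forces $\alpha\le0$. Thus $|\alpha|\le\|y_i\|^2$, and
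$$\|v\|\le\frac{q^2-q'^2}{q}=\frac{|\alpha|(2\tau+|\alpha|)}{q}\le|\alpha|.\qedhere$$
\end{proof}

We also need the following variant of \cite[Lemma~7.4]{BGGK3}.

\begin{lem}\label{lemInterp}
Let $\chi$ be a contraction, and let $\psi$ agree with a translation on a segment $[x,x']$ of length $D$. If $\|\chi-\psi\|\le\ee$ at $x$ and $x'$, then $\|\chi-\psi\|^2\le D\ee+\ee^2$ on $[x,x']$.
\end{lem}

\begin{proof}
For $w=(1-t)x+tx'$ with $0\le t\le1$, we have
\begin{align*}
\|\chi(w)-\psi(w)\|^2&=(1-t)\|\chi(w)-\psi(x)\|^2+t\|\chi(w)-\psi(x')\|^2-t(1-t)D^2\\
&\le(1-t)(tD+\ee)^2+t((1-t)D+\ee)^2-t(1-t)D^2\\
&=4t(1-t)D\ee+\ee^2.\qedhere
\end{align*}
\end{proof}

\begin{thm}\label{thmTest}
Let $H$ be a subspace with $1\le\dim H\le n-1$ and let $\di\in\cJ_H(\cK^n_n)$. If $\di(mK_*)\in\cR(mK_*)$ for all $m\in\N$, then $\psi_\di\in\oPhi_n$. In particular, $\psi_\di$ is an isometry near each point where it has an invertible derivative.
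\end{thm}

\begin{proof}
Fix $k\in\N$ and let $m=m_k$. The map $K\mapsto m^{-1}\di(mK)$ belongs to $\cJ_H(\cK^n_n)$, has the contraction $\psi(x)=\psi_\di(mx)/m$, and takes $K_*$ to a member of $\cR(K_*)$. By Lemmas~\ref{lemBalls} and~\ref{lemPin}, there is a $\chi\in\oPhi_n$ such that
$$\|\chi-\psi\|\le2k^2/m^2\quad\text{at the points }(s^\pm_{k,y},y/m),\ y\in Y_k.$$
For each $y\in Y_k$, these two points are the ends of a segment parallel to $e_1$, of length at most $k^{-4}$. On it, $\psi$ agrees with a translation, by Lemma~\ref{lemContraction}. Since $m\ge k^3$, Lemma~\ref{lemInterp} shows that on this segment,
$$\|\chi-\psi\|^2\le\frac{2}{k^2m^2}+\frac{4k^4}{m^4}\le\frac{6}{k^2m^2}.$$
By \eqref{mk} and the choice of $Y_k$, each point of $B(\sigma_ke_1,k/m)$ is within $1/(km)$ of one of these segments. As $\chi$ and $\psi$ are contractions, $\|\chi-\psi\|\le5/(km)$ on this ball.

Let $g(x)=\sigma_ke_1+x/m$. Then $\chi_k=g^{-1}\circ\chi\circ g\in\oPhi_n$. Also $g^{-1}\circ\psi\circ g=\psi_\di$, because $\psi_\di$ commutes with translations parallel to $e_1$. Consequently,
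$$\|\chi_k-\psi_\di\|\le5/k\quad\text{on }kB^n.$$
Letting $k\to\infty$, we obtain $\psi_\di\in\oPhi_n$. The last assertion follows from Theorem~\ref{structure}(i).
\end{proof}

We can now prove the main result.

\begin{thm}\label{main}
Let $H$ be a hyperplane in $\R^n$ and let $\di\in\cJ_H(\cK^n_n)$. The following are equivalent.

\noindent{\rm(i)} $\di$ is approximable on $\cK^n_n$ by finite compositions of polarizations whose hyperplanes are parallel to $H$.

\noindent{\rm(ii)} $\di$ is weakly approximable on $\cK^n_n$ by finite compositions of arbitrary polarizations.

\noindent{\rm(iii)} $\di(mK_*)\in\cR(mK_*)$ for all $m\in\N$.

\noindent{\rm(iv)} $\varphi_\di$ is foldable.
\end{thm}

\begin{proof}
The implications (i)$\Rightarrow$(ii)$\Rightarrow$(iii) are trivial, and (iii)$\Rightarrow$(iv) follows from Theorems~\ref{thmTest} and~\ref{thmFoldable}.

Assume (iv). By Theorem~\ref{thmFoldable}, there are $\varphi_k\in\Phi_1$ converging locally uniformly to $\varphi_\di$. Replace each fold $F_G$ in $\varphi_k$ by the polarization toward $\R^{n-1}\times G$. The resulting composition $\di_k$ lies in $\cJ_H(\cL^n)$, and $\varphi_{\di_k}=\varphi_k$. If $K\subset B(o,\rho)$ is a convex body, Proposition~\ref{chords} and Fubini's theorem give
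$$\Delta(\di_kK,\di K)\le2\cH^{n-1}(K|H)\sup_{|t|\le\rho}|\varphi_k(t)-\varphi_\di(t)|\to0.$$
This proves (i).
\end{proof}

The next corollary solves \cite[Problem~9.4]{BGGK3}, with a body that does not depend on the parameter.

\begin{cor}\label{corBrock}
Let $\di$ be the Brock map with respect to $e_n^\perp$ with any parameter $0<b<1$, or more generally a finite composition of Brock maps with parameters in $(0,1)$ whose hyperplanes contain the $x_1$-axis. Then $\di K_*\notin\cR(K_*)$. In particular, $\di$ is not weakly approximable on $\cK^n_n$ by finite compositions of polarizations.
\end{cor}

\begin{proof}
Brock maps preserve convexity \cite[Note~B]{PS}. From their action on chords, we see that $\di\in\cJ_{\R e_1}(\cK^n_n)$ and that $\di(mK_*)=m\di K_*$. If $\di K_*\in\cR(K_*)$, the hypothesis of Theorem~\ref{thmTest} therefore holds. But $\psi_\di$ is a linear map with determinant in $(0,1)$, which contradicts its conclusion.
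\end{proof}

By \eqref{nonexp}, the distance from $\di K$ to $\cR(K)$ is a continuous function of $K\in\cK^n_n$. For each fixed $\di$ in Corollary~\ref{corBrock}, one may therefore replace $K_*$ by a polytope or by a smooth convex body.

Among the maps that keep the midpoints of chords in order, very few can be approximated.

\begin{cor}\label{corMonotone}
In Theorem~\ref{main}, suppose that $\varphi_\di$ is nondecreasing. Then {\rm(i)--(iv)} hold if and only if $\varphi_\di$ differs by a constant from the nearest-point map of a nonempty closed interval, which may be degenerate or unbounded.
\end{cor}

\begin{proof}
Let $\varphi=\varphi_\di$ be foldable. If $a$, $b$, and $c$ are as in (F2), then the monotone function $\varphi$ is constant on $[a,c]$ or on $[c,b]$. This is impossible, since $a,b\in U_\varphi$. So $U_\varphi$ is an interval or empty, and (F1) gives the stated form. Conversely, functions of this form satisfy (F1), and (F2) is vacuous for them.
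\end{proof}

Up to translation, the maps in question are the identity, Steiner symmetrizations, Solynin maps, and compositions of two oppositely oriented Solynin maps.

\begin{ex}\label{exI}
{\em The class $\cI$ of \cite[Section~6]{BGGK3} consists of the contractions $\varphi$ that are affine with slope $\pm1$ on every interval $(a,b)$ on which their values lie strictly between $\varphi(a)$ and $\varphi(b)$. Let $\varphi(t)$ be the distance from $t$ to $Z=\{0,2,6\}$. An interval $(a,b)$ as just described cannot meet $Z$, and hence cannot contain $1$ or $4$ either. So $\varphi\in\cI$. However, (F2) fails for $a=-10$ and $b=16$, since $c$ would have to lie in $[0,6]$ and be a center of symmetry of $Z$.

Sliding chords as in Proposition~\ref{chords} defines a map $\di\in\cJ_H(\cK^n_n)$ with $\varphi_\di=\varphi$; it is monotonic because $\varphi$ is a contraction. By Theorem~\ref{main}, this map is not weakly approximable. The converse of \cite[Theorem~6.6]{BGGK3} is therefore false.\qed}
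\end{ex}

\begin{cor}\label{corFunctions}
Let $H$ be a hyperplane and let $T$ be a rearrangement with $\di_T\in\cJ_H(\cL^n)$. The following are equivalent.

\noindent{\rm(i)} $T$ is approximable in $L^p$, on the quasiconcave functions in $L^p_+(\R^n)$, by finite compositions of polarizations whose hyperplanes are parallel to $H$.

\noindent{\rm(ii)} $T$ is weakly approximable in $L^p$, on the log-concave $C^\infty$ functions with compact support, by finite compositions of arbitrary polarizations.

\noindent{\rm(iii)} $\varphi_{\di_T}$ is foldable.
\end{cor}

\begin{proof}
Log-concave functions are quasiconcave, so (i) implies (ii). Assume (ii), and let $K\in\cK^n_n$. The convolutions of $1_K$ with the standard mollifiers are log-concave, by Pr\'ekopa's theorem \cite{Pre}, and they converge to $1_K$ in $L^p$. Hence $T$ is weakly approximable at $1_K$, that is, $\di_TK\in\cR(K)$. Theorem~\ref{main} now gives (iii).

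Finally, a convex set of finite measure is either null or essentially a convex body. So (iii) implies (i), by Theorem~\ref{main} and Lemma~\ref{lemLayer}.
\end{proof}

\section{Approximation on measurable sets}\label{Measurable}

Let $(C_i)$ be a sequence in which every nonempty finite union of closed dyadic cubes in $\R^{n-1}$ appears infinitely often, and which has no other terms. Choose an increasing sequence $\lambda_i\ge1$ with $C_i\subset\lambda_iB^{n-1}$. Put $\rho_0=0$ and $\rho_i=(i+1)(\lambda_i^2+\rho_{i-1})$, and define
$$J_i=(-1)^i[\rho_i,\rho_i+h_i],\qquad S_i=J_i\times\R^{n-1},\qquad Q_i=J_i\times C_i.$$
Here the numbers $0<h_i\le1/(i\rho_i)$ are chosen successively so that $\cH^n(Q_{i+1})\le\cH^n(Q_i)/3$. The slabs $S_i$ are disjoint, and
$$A_*=\bigcup_{i\ge1}Q_i$$
is a closed set of finite measure that depends only on $n$.

\begin{thm}\label{thmUniversal}
Let $H$ be a subspace with $1\le\dim H\le n-1$, let $\di\in\cS\cap\cJ_H(\cL^n)$, and let $\di_k\in\cS$ for $k\in\N$. If $\di_kA_*\to\di A_*$, then $\di_kA\to\di A$ for every $A\in\cL^n$.
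\end{thm}

\begin{proof}
Let $\psi_k$ be the contraction of $\di_k$. We first show that Lemma~\ref{lemSlab} applies to $(\di_k)$.

Fix $x\in\R^n$, and let $D_i$ be the largest distance from $x$ to a point of $Q_1\cup\dots\cup Q_i$. Since $\rho_{i-1}/\rho_i$, $\lambda_i^2/\rho_i$, and $h_i$ all tend to $0$, we have
$$D_i=\rho_i-(-1)^ix_1+\ee_i,\quad\text{where }\ee_i\to0.$$
By \eqref{nonexp},
$$\cH^n\big(\di_kA_*\setminus B(\psi_k(x),D_i)\big)\le\sum_{l>i}\cH^n(Q_l)\le\cH^n(Q_i)/2.$$
On the other hand, Lemma~\ref{lemSlab}, applied to $\di$, gives $(\di A_*)\cap S_i=\di Q_i$. So $\cH^n((\di_kA_*)\cap S_i)\to\cH^n(Q_i)$ as $k\to\infty$. For large $k$, the ball $B(\psi_k(x),D_i)$ must therefore meet $S_i$. This implies that $(-1)^i\langle\psi_k(x),e_1\rangle+D_i\ge\rho_i$, and hence that
$$\liminf_{k\to\infty}\,(-1)^i\big(\langle\psi_k(x),e_1\rangle-x_1\big)\ge-\ee_i.$$
Letting $i\to\infty$ through even and through odd values, we obtain $\langle\psi_k(x),e_1\rangle\to x_1$, as required.

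For $A\in\cL^n$, define
$$e(A)=\limsup_{k\to\infty}\Delta(\di_kA,\di A).$$
Then $e(A)\le2\cH^n(A)$, and $|e(A)-e(E)|\le2\Delta(A,E)$ by \eqref{nonexp}. Lemma~\ref{lemSlab} has two further consequences. Firstly, $e(Q_i)=0$ for each $i$, because $Q_i=A_*\cap S_i$ and $e(A_*)=0$. Secondly, if $A$ is covered by finitely many nonoverlapping slabs $S^l$, then
\begin{equation}\label{subadd}
e(A)\le\sum_le(A\cap S^l).
\end{equation}

Next, we use the smoothing property to estimate $e$ on the translates of $Q_i$ along the $x_1$-axis. Let
$$\omega_i(\ee)=\cH^{n-1}\big((C_i+\ee B^{n-1})\setminus C_i\big),$$
which tends to $0$ with $\ee$. For $\tau\ne0$, put
$$Q'=Q_i+\tau e_1,\qquad S'=S_i+\tau e_1,\qquad N=(Q_i+|\tau|B^n)\cap S'.$$
The first coordinates of a point in $S'$ and a point in $Q_i$ differ by at least $|\tau|-h_i$. Hence
$$Q'\subset N\subset(J_i+\tau)\times\big(C_i+\sqrt{2|\tau|h_i}\,B^{n-1}\big),$$
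and so
$$\mu=\cH^n(N\setminus Q')\le h_i\,\omega_i\big(\sqrt{2|\tau|h_i}\big).$$
By \eqref{smoothing}, $\di_kQ_i+\tau e_1\subset\di_k(Q_i+|\tau|B^n)$. By Lemma~\ref{lemSlab}, up to sets whose measures tend to $0$, the set on the left lies in $S'$, and the part in $S'$ of the set on the right is $\di_kN$. Therefore
$$\cH^n\big((\di_kQ_i+\tau e_1)\setminus\di_kN\big)\to0.$$
Comparing measures, we get $\Delta(\di_kQ_i+\tau e_1,\di_kN)\to\mu$. Since also $\Delta(\di_kQ',\di_kN)=\mu$, it follows that
$$\limsup_{k\to\infty}\Delta(\di_kQ_i+\tau e_1,\di_kQ')\le2\mu.$$
The same argument, applied to the constant sequence $\di$, gives $\Delta(\di Q_i+\tau e_1,\di Q')\le2\mu$. As $e(Q_i)=0$, we conclude that for all $\tau\in\R$,
\begin{equation}\label{translate}
e(Q_i+\tau e_1)\le4h_i\,\omega_i\big(\sqrt{2|\tau|h_i}\big).
\end{equation}

Now let $J\subset[-M,M]$ be a compact interval and let $C$ be a term of $(C_i)$. For any $i$ with $C_i=C$, divide $J$ into at most $2M/h_i$ translates of $J_i$ and a remainder of length less than $h_i$. The translations involved have $|\tau|\le\rho_i+M+1$. By \eqref{subadd} and \eqref{translate},
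$$e(J\times C)\le8M\,\omega_i\big(\sqrt{2(\rho_i+M+1)h_i}\big)+2h_i\cH^{n-1}(C).$$
Let $i\to\infty$ through these indices. The function $\omega_i$ is the same for all of them, and $\rho_ih_i\to0$, so $e(J\times C)=0$. By \eqref{subadd}, $e$ vanishes on all finite unions of dyadic cubes in $\R^n$. These are dense in $\cL^n$, so $e$ vanishes identically.
\end{proof}

In \cite[Theorem~5.2]{BGGK3}, approximability of $\di_T$ is shown to imply that of $T$, but the corresponding weak statement is not obtained. For the rearrangements considered here, we get more.

\begin{cor}\label{corWeakStrong}
Let $T$ be a smoothing rearrangement such that $\di_T$ respects $H$-cylinders for some subspace $H$ with $1\le\dim H\le n-1$. Let $\cW$ be a family of smoothing rearrangements and put $\cW'=\{\di_W:W\in\cW\}$. The following are equivalent.

\noindent{\rm(i)} $T$ is approximable in $L^p$ on $L^p_+(\R^n)$ by maps in $\cW$.

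\noindent{\rm(ii)} $T$ is weakly approximable in $L^p$ on $L^p_+(\R^n)$ by maps in $\cW$.

\noindent{\rm(iii)} $\di_T$ is weakly approximable on $\cL^n$ by maps in $\cW'$.

\noindent{\rm(iv)} $\di_T$ is approximable on the single set $A_*$ by maps in $\cW'$.

They are also equivalent when ``approximable'' is changed to ``sequentially approximable'' in each statement.
\end{cor}

\begin{proof}
Each statement clearly implies the next. Theorem~\ref{thmUniversal} and Lemma~\ref{lemLayer} show that (iv) implies (i). In the sequential case, apply them to the partial compositions, whose set maps belong to $\cS$.
\end{proof}

For example, Solynin \cite{Sol} proved that his rearrangement with respect to a hyperplane is weakly approximable by finite compositions of polarizations. Corollary~\ref{corWeakStrong} upgrades this to approximability, which was established in \cite[Theorem~8.4]{BGGK3} by an explicit construction. It also answers \cite[Problem~9.5]{BGGK3}.

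\begin{cor}\label{corSolynin}
Neither a Solynin map with respect to a hyperplane nor a translation is weakly sequentially approximable on $\cL^n$ by polarizations.
\end{cor}

\begin{proof}
Each of these maps $\di$ belongs to $\cS\cap\cJ_H(\cL^n)$ for a suitable hyperplane $H$. If $P_{G_k}\cdots P_{G_1}A_*\to\di A_*$, then Theorem~\ref{thmUniversal} shows that $P_{G_k}\cdots P_{G_1}B\to\di B$ for every ball $B$. We finish as in \cite[Lemma~5.3]{BGGK3}. Since $P_{G_1}B=P_{G_1}R_{G_1}B$, we have $\psi_\di\circ R_{G_1}=\psi_\di$. For a translation, this is absurd. For the Solynin map, it forces $\partial G_1$ to be parallel to $H$ and $t\mapsto\max\{t,0\}$ to be symmetric about a point, which is false.
\end{proof}

Two further problems are settled by this. Translations are weakly sequentially approximable on bounded Borel sets \cite[Section~5]{BGGK3}. As anticipated in \cite[Problem~9.6]{BGGK3}, Corollary~\ref{corSolynin} thus shows that weak sequential approximability does not pass from compact sets to $\cL^n$.

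The Solynin map also shows that on $\cL^n$, approximability does not imply weak sequential approximability, which is the first question in \cite[Problem~9.3]{BGGK3}. The converse asked about there fails for a simpler reason. As in \cite[Example~4.3]{BGGK3}, let $\di A=B(re_1,r)$, where $\kappa_nr^n=\cH^n(A)$. This map is weakly sequentially approximable by polarizations, since symmetrization about any given point is sequentially approximable \cite[Theorem~1]{VS}. It is not approximable, because limits of compositions of polarizations take concentric balls to concentric balls.

\section{Questions}\label{Questions}

\begin{prob}
{\em Let $H$ be a hyperplane and let $\di\in\cS\cap\cJ_H(\cL^n)$. By Theorem~\ref{main}, foldability of $\varphi_\di$ is necessary for $\di$ to be approximable on $\cL^n$ by finite compositions of polarizations. What must be added to make it sufficient? When $\di$ is approximable on $\cL^n$, do hyperplanes parallel to $H$ always suffice?}
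\end{prob}

\begin{prob}
{\em Is every smoothing rearrangement that is weakly approximable in $L^p$ on $L^p_+(\R^n)$ by finite compositions of polarizations also approximable by them, whether or not its set map respects cylinders?}
\end{prob}

\begin{prob}
{\em Is there an intrinsic description of $\oPhi_n$ for $n\ge2$, analogous to {\rm(F1)} and {\rm(F2)}? Theorem~\ref{structure} gives two necessary conditions.}
\end{prob}

\begin{thebibliography}{99}

\bibitem{Aki}
H.~A.~Akitaya, C.~Avery, J.~Bergeron, E.~D.~Demaine, J.~Kopinsky, and J.~Ku, Infinite all-layers simple foldability, arXiv:1901.08564.

\bibitem{Ark}
E.~M.~Arkin, M.~A.~Bender, E.~D.~Demaine, M.~L.~Demaine, J.~S.~B.~Mitchell, S.~Sethia, and S.~S.~Skiena, When can you fold a map?, {\em Comput. Geom.} {\bf 29} (2004), 23--46.

\bibitem{Baer}
A.~Baernstein II, {\em Symmetrization in Analysis}, with D.~Drasin and R.~S.~Laugesen, Cambridge University Press, Cambridge, 2019.

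\bibitem{BT}
A.~Baernstein II and B.~A.~Taylor, Spherical rearrangements, subharmonic functions, and *-functions in $n$-space, {\em Duke Math. J.} {\bf 43} (1976), 245--268.

\bibitem{BGGK1}
G.~Bianchi, R.~J.~Gardner, P.~Gronchi, and M.~Kiderlen, Rearrangement and polarization, {\em Adv. Math.} {\bf 374} (2020), 107380.

\bibitem{BGGK2}
G.~Bianchi, R.~J.~Gardner, P.~Gronchi, and M.~Kiderlen, The P\'olya--Szeg\H{o} inequality for smoothing rearrangements, {\em J. Funct. Anal.} {\bf 287} (2024), 110422.

\bibitem{BGGK3}
G.~Bianchi, R.~J.~Gardner, P.~Gronchi, and M.~Kiderlen, Approximation of rearrangements by polarizations, {\em Nonlinear Anal.} (2026); arXiv:2509.02162.

\bibitem{Bro1}
F.~Brock, Continuous Steiner-symmetrization, {\em Math. Nachr.} {\bf 172} (1995), 25--48.

\bibitem{Bro2}
F.~Brock, Continuous rearrangement and symmetry of solutions of elliptic problems, {\em Proc. Indian Acad. Sci. Math. Sci.} {\bf 110} (2000), 157--204.

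\bibitem{BS}
F.~Brock and A.~Y.~Solynin, An approach to symmetrization via polarization, {\em Trans. Amer. Math. Soc.} {\bf 352} (2000), 1759--1796.

\bibitem{Haj}
H.~Hajaiej, Explicit constructive approximation to symmetrization via iterated polarizations, {\em J. Convex Anal.} {\bf 17} (2010), 405--411.

\bibitem{PS}
G.~P\'olya and G.~Szeg\H{o}, {\em Isoperimetric Inequalities in Mathematical Physics}, Princeton University Press, Princeton, NJ, 1951.

\bibitem{Pre}
A.~Pr\'ekopa, On logarithmic concave measures and functions, {\em Acta Sci. Math. (Szeged)} {\bf 34} (1973), 335--343.

\bibitem{Sol}
A.~Y.~Solynin, Continuous symmetrization via polarization, {\em St. Petersburg Math. J.} {\bf 24} (2013), 117--166.

\bibitem{VS}
J.~Van Schaftingen, Explicit approximation of the symmetric rearrangement by polarizations, {\em Arch. Math.} {\bf 93} (2009), 181--190.

\bibitem{Wol}
V.~Wolontis, Properties of conformal invariants, {\em Amer. J. Math.} {\bf 74} (1952), 587--606.

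\end{thebibliography}
\end{document}
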